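\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\W}{\mathcal W}
\newcommand{\AW}{\mathcal{AW}}
\newcommand{\OT}{\mathcal T}
\newcommand{\K}{\mathcal K}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}
\title{Optimal exponents for bounding adapted Wasserstein metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Blanchet, Larsson, Park and Wiesel bounded the adapted Wasserstein distance $\AW_p$ by a power of $\W_1$ for laws of processes with $\alpha$-H\"older kernels. We improve their exponent and determine the optimal one for every $p$, every $\alpha$, every number of periods $T$ and every state dimension $d$, under either bounded support or a moment bound. The upper and lower bounds agree up to constants, except at explicit critical parameters, where they agree up to logarithms. For $p=1$ and bounded support the optimal exponent is $\min\{\alpha^{T-1},\alpha/(1+\alpha)\}$, and exactly one logarithm appears when the two entries are equal. For $p>1$ the exponent can depend on $d$. We also show that no improvement is possible if the kernels are controlled only through Eder's modulus of continuity.

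\medskip
\noindent\emph{Keywords:} adapted Wasserstein distance, H\"older kernels, Kantorovich duality, sharp exponents
\end{abstract}

\section{Introduction}

Fix $1\le p<\infty$, $d\ge1$ and $T\ge2$. The Wasserstein distance $\W_p(\mu,\nu)$ between laws on $(\R^d)^T$ is the smallest value of $\|X-Y\|_{L^p}$ over all couplings $X\sim\mu$, $Y\sim\nu$. It ignores the order in which the coordinates are revealed. To account for this order, write $\mu_{x_{1:t}}$ for the law of $X_{t+1}$ given $X_{1:t}=(X_1,\dots,X_t)=x_{1:t}$.

\begin{df}
A coupling $(X,Y)$ of $\mu$ and $\nu$ is \emph{bicausal} if, for each $t<T$, the conditional law of $(X_{t+1},Y_{t+1})$ given $(X_{1:t},Y_{1:t})$ couples $\mu_{X_{1:t}}$ and $\nu_{Y_{1:t}}$. The \emph{adapted Wasserstein distance} is defined by
\[
\AW_p(\mu,\nu)^p=\inf\Big\{\E\sum_{t=1}^T|X_t-Y_t|^p:\ (X,Y)\text{ bicausal}\Big\}.
\]
\end{df}

This agrees with the usual definition through conditional independence \cite[Proposition 5.1]{BBLZ}. The distance $\AW_p$ controls multistage optimization and hedging problems \cite{BBBE}, but its topology is strictly finer than that of $\W_p$. A bound of $\AW_p$ by $\W_1$ therefore needs regular kernels. Blanchet, Larsson, Park and Wiesel \cite{BLPW} proved such a bound in terms of Eder's modulus of continuity. For laws on a bounded set whose kernels are $\alpha$-H\"older in $\W_p$, it gives \cite[Corollary 32(b)]{BLPW}
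\begin{equation}\label{eq:old}
\AW_p(\mu,\nu)\le C\,\W_1(\mu,\nu)^{\alpha^{T-1}/(1+p\alpha^{T-1})}.
\end{equation}
This paper answers the following question.

\begin{center}
\fbox{\parbox{0.85\textwidth}{What is the largest power of $\W_1$ that bounds $\AW_p$ on a class of laws with H\"older kernels?}}
\end{center}

\subsection{The optimal exponent}

The answer is simplest for $p=1$.

\begin{thm}[Special case of Theorems \ref{thm:upper} and \ref{thm:lower}]\label{thm:intro}
Consider the laws on a fixed ball whose kernels are $\alpha$-H\"older in $\W_1$ with a fixed constant. For $0<\ep\le1$, the supremum of $\AW_1(\mu,\nu)$ over pairs with $\W_1(\mu,\nu)\le\ep$ is, up to constant factors,
\[
\begin{cases}
\ep^{\alpha/(1+\alpha)}&\text{if }\alpha^{T-2}(1+\alpha)>1,\\
\ep^{\alpha/(1+\alpha)}\log(e/\ep)&\text{if }\alpha^{T-2}(1+\alpha)=1,\\
\ep^{\alpha^{T-1}}&\text{if }\alpha^{T-2}(1+\alpha)<1.
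\end{cases}
\]
\end{thm}

This improves \eqref{eq:old} whenever $T\ge3$ and $\alpha<1$. In the first regime the exponent is the same as for two periods. For instance, when $T=3$ and $\alpha=2/3$ it is $2/5$ instead of $4/13$.

For $p>1$ the dimension matters. Take $p=2$, $T=3$ and $\alpha=3/4$. Then the best exponent in $\AW_2^2\le C\W_1^{\,\beta}$ is $\beta=3/5$ for $d=1$ and $\beta=9/17$ for $d\ge2$.

Informally, a displacement $z$ at time $2$ can grow to $|z|^{\alpha^{T-2}}$ by time $T$. Its true cost is thus $|z|^\gamma+|z|^p$, where $\gamma=p\alpha^{T-2}$. The proof of \eqref{eq:old} smooths both laws with a single bandwidth. We instead split the transport problem for this cost into scales and choose one bandwidth for each scale. The splitting takes place in the range of the Kantorovich potentials. When $\gamma>d$, small displacements can only cross a small set of levels of the potentials, and this is how $d$ enters.

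\subsection{Related work}

To our knowledge, the bounds of \cite{BLPW} are the best available for H\"older kernels. They rely on the comparison of adapted and ordinary total variation by Eckstein and Pammer \cite{EP}. Acciaio, Hou and Pammer \cite{AHP} found the sharp constant in that comparison. They also proved $\AW_1\lesssim\W_1^{k/(k+1)}$, with optimal exponent, for densities in $W^{k,1}$. That hypothesis is of a different kind, since our laws need not have densities.

Several of our steps adapt known ideas. Lemma \ref{lem:prop} is a H\"older version of \cite[Lemma 3.1]{BBBW}, and the averaging of kernels over cubes also comes from \cite{BBBW}. Lemma \ref{lem:couple} is a one-step coupling form of the smoothing argument in \cite{BLPW}. Dyadic shells are the usual way to handle moments \cite{FG}. The count of levels for $\gamma>d$ is the covering argument behind Sard's theorem, and the matching example is modelled on Whitney's arc \cite{Wh}. The logarithmic example uses a Riesz product.

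\subsection{Organization of the paper}

Section \ref{sec:bg} collects background. Section \ref{sec:main} states the results and Section \ref{sec:proofs} proves them. The logarithmic lower bound is proved in Appendix \ref{app:log}.

\subsection{Notation}

We write $|\cdot|$ for the Euclidean norm and for the Lebesgue measure of a subset of $\R$. The closed ball of radius $R$ about $0$ in $\R^d$ is $B_R$, and we identify $\R$ with the first coordinate axis of $\R^d$. Put $\ell(\ep)=\log(e/\ep)$. For a lower semicontinuous cost $c\ge0$, let $\OT_c(\rho,\rho')$ be the infimum of $\int c\,d\pi$ over couplings $\pi$ of $\rho$ and $\rho'$. For a number $b>0$, $\OT_b$ refers to the cost $|u-v|^b$. Constants $C$, and those implicit in $\lesssim$ and $\asymp$, depend only on $d,T,p$ and the parameters $\alpha,q,L,M$ defined next.

\section{Background}\label{sec:bg}

\begin{df}
Let $0<\alpha\le1$, $p<q\le\infty$ and $L,M>0$. The class $\K$ consists of the laws $\mu$ on $(\R^d)^T$ such that $\|X\|_{L^q}\le M$ for $X\sim\mu$ and, for some version of the kernels,
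\[
\W_p(\mu_{x_{1:t}},\mu_{y_{1:t}})\le L|x_{1:t}-y_{1:t}|^\alpha
\quad\text{for all }t<T\text{ and all }x_{1:t},y_{1:t}\in(\R^d)^t.
\]
For $0<\ep\le1$ we set
\[
\Phi(\ep)=\sup\{\AW_p(\mu,\nu)^p:\ \mu,\nu\in\K,\ \W_1(\mu,\nu)\le\ep\}.
\]
\end{df}

The case $q=\infty$ is that of bounded support. There we read $q/(q-p)=1$ and $1/q=0$.

Eder's modulus \cite{Eder}, in the form used in \cite{BLPW}, is an averaged measure of regularity:
\[
\omega^{t,p}_\mu(\delta)=\sup\big\{\|\W_p(\mu_{X_{1:t}},\mu_{X'_{1:t}})\|_{L^p}:\ X,X'\sim\mu,\ \|X_{1:t}-X'_{1:t}\|_{L^p}<\delta\big\}.
\]
It is at most $L\delta^\alpha$ on $\K$. We use four standard facts.

\begin{itemize}
\item[(F1)] For a continuous cost $c\ge0$, $\OT_c(\rho,\rho')$ is the supremum of $\int\varphi\,d\rho-\int\psi\,d\rho'$ over bounded continuous $\varphi,\psi$ with $\varphi(u)-\psi(v)\le c(u,v)$ \cite[Theorem 5.10]{Vil}. We call such pairs \emph{admissible}.
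\item[(F2)] Optimal couplings for a continuous cost can be chosen measurably in the marginals \cite[Corollary 5.22]{Vil}.
\item[(F3)] There are $J\ge1$ and a map $S:[0,1]^d\to[0,1]^J$ with $|S(u)-S(v)|\asymp|u-v|^\alpha$. For $\alpha<1$ this is Assouad's embedding theorem \cite{As}. For $\alpha=1$ take the identity.
\item[(F4)] For each $N\ge1$, the points of $\{0,\dots,2^N-1\}^d$ can be listed so that consecutive points are at distance one and the points of each dyadic subcube appear consecutively. This is the discrete Hilbert curve; see \cite{Hav}.
\end{itemize}

\section{Main results}\label{sec:main}

Define
\[
\gamma=p\alpha^{T-2},\qquad
\eta=\Big(\frac1{\alpha p}+\frac q{q-p}\Big)^{-1},\qquad
\theta=\begin{cases}
\alpha\gamma&\text{if }\gamma\le\frac1{1+\alpha},\\[2pt]
\frac{\alpha}{1+\alpha}&\text{if }\frac1{1+\alpha}\le\gamma\le1,\\[2pt]
\frac{\alpha\gamma}{1+\alpha\gamma}&\text{if }1\le\gamma\le d,\\[2pt]
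\frac{\alpha\gamma}{1+\alpha d}&\text{if }\gamma\ge d.
\end{cases}
\]

\subsection{The upper bound}\label{sec:upper}

\begin{thm}\label{thm:upper}
For $0<\ep\le1$,
\[
\Phi(\ep)\lesssim\ep^\theta\ell(\ep)^{j_1+j_2}+\ep^\eta .
\]
Here $j_1=1$ if $\gamma(1+\alpha)=1$, and $j_2=1$ if $\theta=\eta$ and either $q<\infty$ or $\gamma>d$. Otherwise these numbers are zero.
\end{thm}

\begin{rmk}
The main inequality of \cite[Corollary 30]{BLPW} gives
$\Phi(\ep)\lesssim R^p\ep/\sigma+\sigma^{\alpha\gamma}+R^{p-q}$ for $0<\sigma<1\le R$ when $q<\infty$. Optimizing yields the exponent
\[
\Big(\frac1{\alpha\gamma}+\frac q{q-p}\Big)^{-1},
\]
which for $q=\infty$ is the exponent of $\AW_p^p$ in \eqref{eq:old}. Let $T\ge3$ and $\alpha<1$, so that $\gamma<p$. Then $\theta\wedge\eta$ is strictly larger for every finite $q$. For $q=\infty$ it is strictly larger unless $1\le\gamma\le d$. In all remaining cases the two exponents coincide, and the next theorem shows that they are optimal.
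\end{rmk}

\subsection{Lower bounds}\label{sec:lower}

\begin{thm}\label{thm:lower}
Let $0<\ep\le1$.
\begin{itemize}
\item[(a)] We have $\Phi(\ep)\gtrsim\ep^\theta+\ep^\eta$, except that $\ep^\theta$ is replaced by $\ep^\theta\ell(\ep)^{-d\theta}$ when $\gamma=d\ge2$.
\item[(b)] If $q=\infty$, part (a) remains true when $\W_1$ is replaced by $\W_\infty$ in the definition of $\Phi$.
\item[(c)] If $p=1$ and $\gamma(1+\alpha)=1$, then $\Phi(\ep)\gtrsim\ep^\theta\ell(\ep)$.
\end{itemize}
\end{thm}

The following corollary and Theorem \ref{thm:intro} are obtained by comparing the two theorems.

\begin{cor}
For all parameters,
\[
\lim_{\ep\to0}\frac{\log\Phi(\ep)}{\log\ep}=\theta\wedge\eta .
\]
If $q=\infty$, the limit is the same with $\W_s$ in place of $\W_1$, for every $s\in[1,\infty]$. Moreover, $\Phi(\ep)\asymp\ep^{\theta\wedge\eta}$ if $j_1=j_2=0$ and we do not have $\gamma=d\ge2$. If $\alpha=1$ or $T=2$, then $\Phi(\ep)\asymp\ep^\eta$.
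\end{cor}

At the critical parameters we do not determine the power of the logarithm in general. Theorem \ref{thm:intro} determines it for $p=1$ and $q=\infty$.

\subsection{General moduli of continuity}\label{sec:eder}

Theorem \ref{thm:upper} uses the H\"older condition pointwise, and this cannot be avoided. Let $\omega_1,\dots,\omega_{T-1}:[0,\infty)\to[0,1]$ be continuous, concave and nondecreasing, with $\omega_t(0)=0$ and $\omega_t(\delta)\ge\delta\wedge1$. Put $H=\omega_{T-1}\circ\dots\circ\omega_1$. For laws on the unit ball with $\omega^{t,p}_\mu,\omega^{t,p}_\nu\le\omega_t$ for all $t$, \cite[Corollary 32(a)]{BLPW} gives
\begin{equation}\label{eq:eder}
\AW_p(\mu,\nu)^p\lesssim\frac{\W_1(\mu,\nu)}\sigma+H(\sigma)^p,\qquad 0<\sigma\le1.
\end{equation}

\begin{prop}\label{prop:eder}
For every $\sigma\in(0,1]$ there are two such laws with $\W_1(\mu,\nu)\le\sigma H(\sigma)^p$ and $\AW_p(\mu,\nu)^p\gtrsim H(\sigma)^p$.
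\end{prop}

Every $\ep\in(0,1]$ has the form $\sigma H(\sigma)^p$. Hence \eqref{eq:eder} is optimal up to a constant, for every choice of the moduli.

\section{Proofs for Section \ref{sec:main}}\label{sec:proofs}

\subsection{Proofs for Section \ref{sec:upper}}

After a dilation, which changes $L$, we may assume $M\le1/4$. Fix $\mu,\nu\in\K$ and a coupling $(X,Y)$ with $\E|X-Y|\le\ep\le1$. Throughout this subsection,
\[
c(u,v)=|u-v|^\gamma+|u-v|^p .
\]
We first reduce the problem to a single time step.

\begin{lem}\label{lem:prop}
We have
\[
\AW_p(\mu,\nu)^p\lesssim\ep^\theta+\ep^\eta+\sum_{t=1}^{T-1}\E\,\OT_c(\mu_{X_{1:t}},\nu_{Y_{1:t}}).
\]
\end{lem}

\begin{proof}
Let $c_t(r)=r^{p\alpha^{T-t}}+r^p$, which we also regard as a cost through $r=|u-v|$. Thus $c_2=c$. We have
\[
c_t(r+r')\le2^p\big(c_t(r)+c_t(r')\big),\qquad c_{t'}\le2c_t\ \text{ for }t'\ge t,\qquad c_{t+1}(r^\alpha)\le2c_t(r).
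\]
By Jensen's inequality, $\OT_{c_t}\le c_t(\W_p)$.

Construct a bicausal coupling $(X',Y')$ as follows. Give $(X'_1,Y'_1)$ the law of $(X_1,Y_1)$. At step $t+1$, couple $\mu_{X'_{1:t}}$ and $\nu_{Y'_{1:t}}$ optimally for $c_{t+1}$, using (F2). Put $e_t=\E\,c_t(|X'_{1:t}-Y'_{1:t}|)$, so that
\[
e_{t+1}\lesssim e_t+\E\,\OT_{c_{t+1}}(\mu_{X'_{1:t}},\nu_{Y'_{1:t}}).
\]
By gluing, there is $X''$ such that $(X'',Y'_{1:t})$ has the law of $(X_{1:t},Y_{1:t})$. Then
\begin{align*}
\OT_{c_{t+1}}(\mu_{X'_{1:t}},\nu_{Y'_{1:t}})
&\lesssim c_{t+1}\big(L|X'_{1:t}-X''|^\alpha\big)+\OT_{c_{t+1}}(\mu_{X''},\nu_{Y'_{1:t}})\\
&\lesssim c_t(|X'_{1:t}-Y'_{1:t}|)+c_1(|X''-Y'_{1:t}|)+\OT_c(\mu_{X''},\nu_{Y'_{1:t}}).
\end{align*}
Taking expectations and iterating gives
\[
\AW_p(\mu,\nu)^p\lesssim e_T\lesssim\E\,c_1(|X-Y|)+\sum_{t=1}^{T-1}\E\,\OT_c(\mu_{X_{1:t}},\nu_{Y_{1:t}}).
\]
It remains to bound $\E\,c_1(|X-Y|)=\E|X-Y|^{\alpha\gamma}+\E|X-Y|^p$. Interpolation between $L^1$ and $L^q$ gives $\E|X-Y|^p\le\ep^{1-p/q}\le\ep^\eta$. If $\alpha\gamma\le1$, then $\E|X-Y|^{\alpha\gamma}\le\ep^{\alpha\gamma}\le\ep^\theta$. If $\alpha\gamma>1$, use $r^{\alpha\gamma}\le r+r^p$.
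\end{proof}

Now fix $t<T$ and write $K=\mu_{X_{1:t}}$ and $K'=\nu_{Y_{1:t}}$. A \emph{conditional coupling} is a pair $(U,V)$, on an extension of the probability space, whose conditional law given $(X_{1:t},Y_{1:t})$ couples $K$ and $K'$. Any such pair satisfies $\|U\|_{L^q},\|V\|_{L^q}\le1/4$, and $\E\,\OT_{c'}(K,K')\le\E\,c'(U,V)$ for every cost $c'$.

\begin{lem}\label{lem:couple}
For every $\sigma\in(0,1]$ there are a conditional coupling $(U,V)$ and an event $G$ with
\[
\P(G^c)\lesssim\ep/\sigma,\qquad\E\big[|U-V|^p\one_G\big]\lesssim\sigma^{\alpha p}.
\]
\end{lem}

\begin{proof}
A uniformly shifted grid of side $\sigma$ in $(\R^d)^t$ separates $x$ from $y$ with probability at most $\sqrt{dt}\,|x-y|/\sigma$. Hence we can fix a grid for which the event $A_0$ that $X_{1:t}$ and $Y_{1:t}$ lie in the same cube has $\P(A_0^c)\lesssim\ep/\sigma$. Let $A=A_0\cap\{|X_{t+1}-Y_{t+1}|\le\sigma\}$. Markov's inequality gives $\P(A^c)\lesssim\ep/\sigma$.

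Let $Q$ be a cube for which $a_Q=\P(X_{1:t}\in Q)$ and $b_Q=\P(Y_{1:t}\in Q)$ are positive. Let $\mu_Q$ be the law of $X_{t+1}$ given $X_{1:t}\in Q$, and define $\nu_Q$ in the same way. Set
\[
\lambda_Q=\P\big(\{(X_{t+1},Y_{t+1})\in\cdot\}\cap A\cap\{X_{1:t}\in Q\}\big),
\]
and denote its total mass by $l_Q$. The marginals of $\lambda_Q/(a_Q\vee b_Q)$ are dominated by $\mu_Q$ and $\nu_Q$. So there is a coupling $\pi_Q\ge\lambda_Q/(a_Q\vee b_Q)$ of $\mu_Q$ and $\nu_Q$.

On $A_0\cap\{X_{1:t}\in Q\}$, convexity of $\W_p^p$ shows that $\W_p(K,\mu_Q)$ and $\W_p(K',\nu_Q)$ are $\lesssim\sigma^\alpha$. On this event, conditionally on $(X_{1:t},Y_{1:t})$, draw $(U',V')\sim\pi_Q$. Then glue on $U\sim K$ and $V\sim K'$ so that $(U,U')$ and $(V,V')$ are $\W_p$-optimal. On $A_0^c$ draw $U$ and $V$ conditionally independently.

Put $G=A_0\cap\{|U'-V'|\le\sigma\}$. The moment bound follows from the triangle inequality and $\sigma\le\sigma^\alpha$. Since $l_Q\le a_Q\wedge b_Q$,
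\[
\P(A_0\setminus G)\le\sum_Q(a_Q\vee b_Q-l_Q)\le\sum_Q(a_Q+b_Q-2l_Q)\le2\P(A^c).\qedhere
\]
\end{proof}

The next two lemmas split a transport problem into pieces, so that each piece can be given its own $\sigma$. For a pair $(\varphi,\psi)$ admissible for $c$, define the open, possibly empty, intervals
\[
I(u,v)=\big(\psi(v),\varphi(u)\big),\qquad I(B)=\Big(\inf_B\psi,\ \sup_B\varphi\Big),\quad B\subset\R^d.
\]
Then $|I(u,v)|\le c(u,v)$ and $|I(B)|\le\sup_{B\times B}c$. Also $I(u,v)\subset I(B)$ whenever $u,v\in B$.

\begin{lem}[Splitting the levels]\label{lem:levels}
Let $(\tilde c_i)$ be a countable family of costs. Suppose that for each admissible pair there is a Borel partition $(E_i)$ of $\R$ with $|E_i\cap I(u,v)|\le\tilde c_i(u,v)$ for all $i,u,v$. Then $\OT_c\le\sum_i\OT_{\tilde c_i}$.
\end{lem}

\begin{proof}
Let $g_i(a)=\int_0^a\one_{E_i}$. Then $\sum_ig_i(a)=a$ and $\sum_i|g_i(a)|=|a|$. Moreover,
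\[
g_i(\varphi(u))-g_i(\psi(v))\le|E_i\cap I(u,v)|\le\tilde c_i(u,v).
\]
Thus $\int g_i\circ\varphi\,d\rho-\int g_i\circ\psi\,d\rho'\le\OT_{\tilde c_i}(\rho,\rho')$. Sum over $i$ and apply (F1).
\end{proof}

\begin{lem}\label{lem:snow}
Let $D\le1$ be a continuous pseudometric on $\R^d$ and let $\gamma<1$. Then
\[
\OT_{D^\gamma}\le4\sum_{s\in\{1,1/2,1/4,\dots\}}s^\gamma\,\OT_{(D/s)\wedge1}.
\]
\end{lem}

\begin{proof}
Given $(\varphi,\psi)$ admissible for $D^\gamma$, let $f(u)=\inf_v\{\psi(v)+D(u,v)^\gamma\}$. Then $\varphi\le f\le\psi$ and $|f(u)-f(v)|\le D(u,v)^\gamma$. Put $f_s(u)=\inf_v\{f(v)+s^{\gamma-1}D(u,v)\}$. This function is $s^{\gamma-1}$-Lipschitz for $D$. Since $D^\gamma\le s^\gamma+s^{\gamma-1}D$, we have $f-s^\gamma\le f_s\le f_{s/2}\le f$.

Therefore $f=f_1+\sum_s(f_{s/2}-f_s)$ uniformly. The increments of $f_1$ are at most $D$, and those of $f_{s/2}-f_s$ are at most $3s^\gamma((D/s)\wedge1)$. Integrate against $\rho-\rho'$ and apply (F1).
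\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
By Lemma \ref{lem:prop}, it suffices to prove the stated bound for $\E\,\OT_c(K,K')$.

\medskip\noindent\emph{Case 1: $\gamma\le d$.}
Let $R$ range over $1,2,4,\dots$. Set $D_1(u,v)=|u-v|\wedge1$. For $R\ge2$, set
\[
D_R(u,v)=\min\{|u-v|/R,\ w_R(u)+w_R(v),\ 1\},\qquad w_R(u)=(|u|/R-1/4)^+ .
\]
These are pseudometrics, because $w_R$ is nonnegative and $1/R$-Lipschitz.

Given an admissible pair, put $E_1=I(B_1)$ and $E_R=I(B_R)\setminus I(B_{R/2})$. The rest of $\R$ meets no $I(u,v)$. We have
\[
|E_R\cap I(u,v)|\le\min\{c(u,v),CR^p\}\lesssim R^p\big((|u-v|/R)\wedge1\big)^\gamma .
\]
For $R\ge2$ the left side vanishes if $u,v\in B_{R/2}$, and otherwise $w_R(u)+w_R(v)\ge1/4$. In all cases it is $\lesssim R^pD_R(u,v)^\gamma$. By Lemma \ref{lem:levels},
\begin{equation}\label{eq:shell}
\OT_c\lesssim\sum_RR^p\,\OT_{D_R^\gamma}.
\end{equation}
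If $q=\infty$, the terms with $R\ge2$ vanish at $(K,K')$. In that case we keep only $R=1$ and read every power of $R$ below as $1$.

Put $\ep_R=\ep R^{(q-p)/\eta}$ and $\Psi(x)=x^\theta\ell(x)^{j_1}$. We claim that
\begin{equation}\label{eq:claim}
\E\,\OT_{D_R^\gamma}(K,K')\lesssim R^{-q}\,\Psi(\ep_R\wedge1).
\end{equation}
Every conditional coupling satisfies $\P(D_R(U,V)>0)\le2R^{-q}$. This proves \eqref{eq:claim} when $\ep_R\ge1$, so assume $\ep_R<1$. For $\tau\in(0,1]$, apply Lemma \ref{lem:couple} with $\sigma=\tau R^{-(q-p)/(\alpha p)}$. We get
\begin{equation}\label{eq:tau}
\P(G^c)\lesssim R^{-q}\ep_R/\tau,\qquad
\E\big[D_R(U,V)^b\one_G\big]\lesssim R^{-q}\tau^{\alpha b}\quad(0<b\le p).
\end{equation}
For $b=p$ the second bound follows from $D_R\le|u-v|/R$. For $b<p$ it then follows from H\"older's inequality on $\{D_R(U,V)>0\}$.

If $1\le\gamma\le d$, take $b=\gamma$ and $\tau=\ep_R^{1/(1+\alpha\gamma)}$. This gives \eqref{eq:claim}.

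If $\gamma<1$, take $b=1$ and, for each dyadic $s\le1$, take $\tau=(s\ep_R)^{1/(1+\alpha)}$. Then \eqref{eq:tau} and the trivial bound give
\[
\E\,\OT_{(D_R/s)\wedge1}(K,K')\lesssim R^{-q}\min\Big\{1,\frac{\tau^\alpha}s+\frac{\ep_R}\tau\Big\}
\lesssim R^{-q}\min\big\{1,(\ep_R^\alpha/s)^{1/(1+\alpha)}\big\}.
\]
By Lemma \ref{lem:snow}, the left side of \eqref{eq:claim} is at most $CR^{-q}$ times
\[
\ep_R^{\alpha\gamma}+\ep_R^{\alpha/(1+\alpha)}\sum_{\ep_R^\alpha<s\le1}s^{\gamma-1/(1+\alpha)}\lesssim\Psi(\ep_R).
\]
This proves \eqref{eq:claim}, and it finishes Case 1 when $q=\infty$.

For $q<\infty$, note that $R^{p-q}=\ep^\eta\ep_R^{-\eta}$. So \eqref{eq:shell} and \eqref{eq:claim} yield
\[
\E\,\OT_c(K,K')\lesssim\ep^\eta\sum_R\ep_R^{-\eta}\,\Psi(\ep_R\wedge1).
\]
The numbers $\ep_R$ increase geometrically from $\ep$. The last sum is therefore $O(1)$ if $\theta>\eta$, it is $O(\ell(\ep)^{j_1+1})$ if $\theta=\eta$, and it is $O(\ep^{\theta-\eta}\ell(\ep)^{j_1})$ if $\theta<\eta$.

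\medskip\noindent\emph{Case 2: $\gamma>d$.}
Let $h_0\le1$ be the smallest integer power of $2$ with $h_0^{d+1/\alpha}\ge\ep$. Let $h$ range over $h_0,2h_0,\dots,1$. Define
\[
\eta'=\Big(1+\frac dq+\frac1{\alpha p}\Big)^{-1},\qquad
\kappa=\Big(d+\frac1\alpha\Big)\eta',\qquad
m_h=(h_0/h)^\kappa,\qquad R_h=m_h^{-1/q}\ge1 .
\]
Every conditional coupling satisfies $\P(|U|>R_h)\le m_h$.

Cover $B_{R_h}$ by at most $C(R_h/h)^d$ balls of radius $h$. Given an admissible pair, let $H_h$ be the union of the intervals $I(B)$, where $B$ runs over the concentric balls of radius $2h$. Each such interval has length $\lesssim h^\gamma$. Thus
\[
|H_h|\lesssim R_h^dh^{\gamma-d},\qquad\text{and}\qquad
I(u,v)\subset H_h\ \text{ if }|u|\le R_h\text{ and }|u-v|\le h .
\]
Partition $\R$ into the sets $E_h=H_h\setminus\bigcup_{h'<h}H_{h'}$ and the remainder $E_*$. Put $\chi_{h_0}=1$, and $\chi_h(u)=\one_{\{|u|>R_{h/2}\}}$ for $h>h_0$.

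We have $c(u,v)\lesssim h^{\gamma-p}|u-v|^p$ if $|u-v|>h/2$, and $c(u,v)\lesssim h^\gamma$ if $|u-v|\le h/2$. In the latter case $I(u,v)$ misses $E_h$ unless $\chi_h(u)=1$. Arguing in the same way for $E_*$, we obtain
\begin{align*}
|E_h\cap I(u,v)|&\lesssim\tilde c_h(u,v):=\min\big\{h^{\gamma-p}|u-v|^p+h^\gamma\chi_h(u),\ R_h^dh^{\gamma-d}\big\},\\
|E_*\cap I(u,v)|&\lesssim\tilde c_*(u,v):=|u-v|^p+\one_{\{|u|>R_1\}} .
\end{align*}
Lemma \ref{lem:levels} gives $\OT_c\lesssim\OT_{\tilde c_*}+\sum_h\OT_{\tilde c_h}$.

For $\tilde c_h$, apply Lemma \ref{lem:couple} with $\sigma^{\alpha p}=m_hh^p$. Use the first entry of the minimum on $G$ and the second on $G^c$. Since $\E\chi_h(U)\lesssim m_h$,
\[
\E\,\tilde c_h(U,V)\lesssim h^\gamma m_h+R_h^dh^{\gamma-d}\frac\ep\sigma
=h^\gamma m_h\big(1+\ep\,h^{-d-1/\alpha}m_h^{-1/\eta'}\big)\le2h^\gamma m_h .
\]
For $\tilde c_*$, take $\sigma^{\alpha p}=\ep^\eta$. H\"older's inequality on $G^c$ gives
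\[
\E\,\tilde c_*(U,V)\lesssim\sigma^{\alpha p}+(\ep/\sigma)^{1-p/q}+m_1=2\ep^\eta+m_1 .
\]
Altogether,
\[
\E\,\OT_c(K,K')\lesssim\ep^\eta+h_0^\kappa\sum_hh^{\gamma-\kappa}.
\]
We have $h_0^\gamma\asymp\ep^\theta$ and $h_0^\kappa\asymp\ep^{\eta'}$. So the last term is $\lesssim\ep^\theta+\ep^{\eta'}$ if $\theta\ne\eta'$, and it is $\lesssim\ep^{\eta'}\ell(\ep)$ if $\theta=\eta'$. If $q=\infty$, then $\eta'=\eta$. If $q<\infty$, then $\eta'>\eta$, because $d<\gamma\le p$. In both cases the theorem follows.
\end{proof}

\subsection{Proofs for Section \ref{sec:lower}}

The following lemma turns a family of measures on $\R^d$ into a pair of laws in $\K$. It is where the cost $|u-v|^\gamma$ is realized by the later periods.

\begin{lem}\label{lem:realize}
Let $0<r\le1$, and let $\rho$ be a law on $\R^d$ with $\|U\|_{L^q}\lesssim1$ for $U\sim\rho$. Let $K_x=k(x,\cdot)\rho$, $x\in[0,r]$, be probability measures, where $k$ is Borel and $0\le k\le2$. Put $\Delta(x,u)=\int_0^x(k(x',u)-1)\,dx'$. Assume that
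\[
\Delta(r,\cdot)=0\qquad\text{and}\qquad\W_p(K_x,K_{x'})\lesssim|x-x'|^\alpha .
\]
Then there are $\mu,\nu\in\K$ with
\[
\W_\infty(\mu,\nu)\le\sup|\Delta|,\qquad
\W_1(\mu,\nu)\le\frac2r\int_0^r\!\!\int|\Delta|\,d\rho\,dx,\qquad
\AW_p(\mu,\nu)^p\gtrsim\frac1r\int_0^r\OT_p(K_x,\rho)\,dx .
\]
If $\rho$ is supported in $[0,1]^d$, the last bound also holds with $\OT_\gamma$ in place of $\OT_p$.
\end{lem}

\begin{proof}
Take $S$ from (F3), and extend it to $\R^d$ by composing with the projection onto the cube. Let $\Gamma_u$ be the uniform law on the $J$ points
\[
\frac{2i-2+S_i(u)}{2J}\in[0,1],\qquad i=1,\dots,J.
\]
Then $\W_p(\Gamma_u,\Gamma_v)\lesssim|u-v|^\alpha$. The $i$th atom of $\Gamma_u$ is at distance at least $|S_i(u)-S_i(v)|/(2J)$ from every atom of $\Gamma_v$. Hence
\begin{equation}\label{eq:amp}
\OT_b(\Gamma_u,\Gamma_v)\gtrsim|u-v|^{\alpha b}\qquad\text{for }u,v\in[0,1]^d,\ 0<b\le p.
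\end{equation}

Let $\mu$ be the law of the Markov chain with $X_1$ uniform on $[0,r]$, $X_2\sim K_{X_1}$, and $X_{t+1}\sim\Gamma_{X_t}$ for $t\ge2$. Extend $x\mapsto K_x$ to $\R^d$ by projecting onto $[0,r]$. Define $\nu$ in the same way, with the constant kernel $\rho$ in place of $K_x$.

Under $\mu$ we have $X_2\sim\rho$, and given $X_2=u$ the variable $X_1$ has density $k(\cdot,u)/r$. So $X_1+\Delta(X_1,X_2)$ is uniform on $[0,r]$ and independent of $X_{2:T}$. Replacing $X_1$ by this variable produces a sample of $\nu$. This proves the bounds on $\W_\infty$ and $\W_1$.

Any bicausal coupling $(X,Y)$ satisfies $\E|X_2-Y_2|^b\ge r^{-1}\int_0^r\OT_b(K_x,\rho)\,dx$ for every $b>0$. If $\rho$ is supported in the cube, iterating \eqref{eq:amp} also gives $\E|X_T-Y_T|^p\gtrsim\E|X_2-Y_2|^\gamma$. This proves the lower bounds.

Finally, multiply the $t$th coordinate by $\beta^t$, for a small constant $\beta>0$. The H\"older constants and the $L^q$ norms shrink by at least the factor $\beta$, so both laws then belong to $\K$. The distances $\W_1$ and $\W_\infty$ do not increase, and $\AW_p$ decreases by at most the factor $\beta^T$.
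\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}(a) and (b)]
By monotonicity it suffices to consider small $\ep$. All the examples move a small mass along an arc.

Let $\zeta:[0,1]\to\R^d$ be a simple arc of length $\Lambda$, parametrized at constant speed. Let $0<m\le1/2$ and $0<a\le w\le1/4$. For $s\in[-1,1]$, define
\[
\rho_s=(1-m-w+sa)\,\delta_{\zeta(0)}+m\,\zeta_\#\mathrm{Leb}+(w-sa)\,\delta_{\zeta(1)} .
\]
Extend $\zeta$ to $\R$ by constants and put $F(z)=\zeta((z-1+m+w)/m)$. Then $\rho_s$ is the law of $F(Z-sa)$, where $Z$ is uniform on $[0,1]$. Hence
\[
\W_p(\rho_s,\rho_{s'})\le a|s-s'|\,\|F'\|_{L^p(\R)}=a\Lambda m^{1/p-1}|s-s'| .
\]
Suppose that $a\Lambda m^{1/p-1}\le b\le1$. Put $r=b^{1/\alpha}$, $\rho=\rho_0$ and $K_x=\rho_{2x/r-1}$. Then $\W_p(K_x,K_{x'})\le2|x-x'|^\alpha$, $|k-1|\le a/w$ and $\int|k(x,\cdot)-1|\,d\rho\le2a$. Lemma \ref{lem:realize} produces $\mu,\nu\in\K$ with
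\begin{equation}\label{eq:arc}
\W_\infty(\mu,\nu)\le\frac aw\,b^{1/\alpha},\qquad
\W_1(\mu,\nu)\le4a\,b^{1/\alpha},\qquad
\AW_p(\mu,\nu)^p\gtrsim\int_{-1}^1\OT_p(\rho_s,\rho_0)\,ds .
\end{equation}
If the arc lies in $[0,1]^d$, we may replace $\OT_p$ by $\OT_\gamma$. We now make four choices.

\medskip\noindent\emph{1. The exponent $\eta$.}
Let $a$ be small, let $m=a/2$, and take the segment from $0$ to $\Lambda=a^{-1/q}$. Put $w=a$ if $q<\infty$, and $w=1/4$ if $q=\infty$. The $L^q$ norm under $\rho_0$ is bounded, and we may take $b\asymp a^{1/p-1/q}$.

For $s\ge3/4$, every coupling of $\rho_s$ and $\rho_0$ moves mass at least $sa-m\ge a/4$ from $0$ to $\Lambda$. Thus $\AW_p^p\gtrsim a^{1-p/q}$, while $\W_1\lesssim ab^{1/\alpha}\asymp(a^{1-p/q})^{1/\eta}$. If $q=\infty$, the same bound holds for $\W_\infty$.

In the other three examples, $m=1/2$, $w=1/4$, and the arc lies in $[0,1]^d$.

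\medskip\noindent\emph{2. The exponent $\alpha\gamma$.}
Take the segment $[0,h]$ with $h$ small, $a=1/4$ and $b=h$. Then $\W_\infty\le h^{1/\alpha}$. By scaling, $\int_{-1}^1\OT_\gamma(\rho_s,\rho_0)\,ds$ is a positive constant times $h^\gamma$. So $\AW_p^p\gtrsim h^\gamma$.

\medskip\noindent\emph{3. The exponent $\alpha/(1+\alpha)$ for $\gamma\le1$.}
Take the segment $[0,1]$, $a$ small and $b=2a$. Comparing means gives $\OT_\gamma(\rho_s,\rho_0)\ge\OT_1(\rho_s,\rho_0)\ge|s|a$. So $\AW_p^p\gtrsim a$ and $\W_\infty\lesssim a^{1+1/\alpha}$. Examples 2 and 3 give the term $\ep^\theta$ whenever $\gamma\le1$.

\medskip\noindent\emph{4. The exponent $\theta$ for $\gamma>1$.}
We open gaps in a Hilbert curve. Let $N$ be large, put $n=2^{Nd}$, and list the grid points $z_0,\dots,z_{n-1}$ as in (F4). Set $g_l=2^{ld/\gamma}$. Define $\iota:\{0,\dots,2^N-1\}\to\R$ by $\iota(0)=0$ and
\[
\iota(i)-\iota(i-1)=g_l,\qquad\text{where }2^l\text{ is the largest power of }2\text{ dividing }i .
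\]
Define $h$ by
\begin{equation}\label{eq:h}
\frac1h=\iota(2^N-1)=\sum_{l=0}^{N-1}2^{N-l-1}g_l\asymp
\begin{cases}
n^{1/(\gamma\wedge d)}&\text{if }\gamma\ne d,\\
n^{1/d}\log n&\text{if }\gamma=d.
\end{cases}
\end{equation}
Apply $\iota$ coordinatewise, and let $\zeta$ be the polygon through the points $y_i=h\,\iota(z_i)\in[0,1]^d$. It is a simple path in a rectilinear grid. An edge of length $hg_l$ leaves a dyadic cube of side $2^l$, so there are at most $2^{(N-l)d}$ such edges. Since $\gamma>1$,
\[
\Lambda\le h\sum_l2^{(N-l)d}g_l\lesssim hn .
\]

Define $f$ on the polygon by $f(y_i)=i$ and affine interpolation along the edges. We claim that for $u,v$ on the polygon,
\begin{equation}\label{eq:whitney}
|f(u)-f(v)|\le2+2^d\big(|u-v|/h\big)^\gamma .
\end{equation}
Choose edges containing $u$ and $v$. Let $l\le N$ be minimal with $|u-v|<hg_l$, and put $l=N$ if there is no such $l$. We show that some dyadic cube of side $2^l$ contains an endpoint $z_i$ of each of the two edges. This is clear for $l=N$.

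For $l<N$, fix a coordinate. In this coordinate, the endpoints of an edge lie in one dyadic interval of length $2^l$ or in two consecutive ones. Under $h\iota$, distinct dyadic intervals are separated by at least $hg_l$. Since $|u-v|<hg_l$, the two edges must share an interval. This holds in every coordinate. The endpoints of an edge differ in only one coordinate, so the product of the shared intervals contains an endpoint of each edge.

By (F4), it follows that $|f(u)-f(v)|\le2^{ld}+1$. For $l=0$ this equals $2$. For $l\ge1$ we have $2^{ld}=2^dg_{l-1}^\gamma\le2^d(|u-v|/h)^\gamma$. This proves \eqref{eq:whitney}.

Take $a=8/(n-1)$. Then $|\int f\,d(\rho_s-\rho_0)|=8|s|$. By \eqref{eq:whitney}, $\OT_\gamma(\rho_s,\rho_0)\ge2^{1-d}h^\gamma$ for $|s|\ge1/2$. Since $a\Lambda\lesssim h$, we may take $b\asymp h$. Now \eqref{eq:arc} gives
\[
\AW_p(\mu,\nu)^p\gtrsim h^\gamma,\qquad\W_\infty(\mu,\nu)\lesssim h^{1/\alpha}/n .
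\]
By \eqref{eq:h}, $h^{1/\alpha}/n\asymp h^{\gamma/\theta}$ if $\gamma\ne d$, and $h^{1/\alpha}/n\asymp h^{\gamma/\theta}\ell(h)^d$ if $\gamma=d$. Consecutive values of $N$ change these quantities by bounded factors. Choosing the smallest $N$ for which the bound on $\W_\infty$ is at most $\ep$ completes the proof.
\end{proof}

\subsection{Proofs for Section \ref{sec:eder}}

\begin{proof}[Proof of Proposition \ref{prop:eder}]
Put $\delta_1=\sigma$ and $\delta_{t+1}=\omega_t(\delta_t)$. These numbers are nondecreasing, and $\delta_T=H(\sigma)$. Set $m=\delta_T^p$ and $u_t=\delta_t/\delta_T\le1$. Let $\xi,\xi'$ be uniform signs and let $B$ be Bernoulli with mean $m$, all independent. Let $\mu$ and $\nu$ be the laws of
\[
X_1=\sigma\xi,\qquad Y_1=\sigma\big((1-B)\xi+B\xi'\big),\qquad X_t=Y_t=B(3+u_t\xi)\quad(t\ge2).
\]
Then $\W_1(\mu,\nu)\le\sigma m$, and $Y_1$ is independent of $Y_{2:T}$.

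Under any bicausal coupling, the event $\{Y_2=3-u_2X_1/\sigma\}$ has probability $m/2$. On this event $|X_T-Y_T|\ge2$. Hence $\AW_p(\mu,\nu)^p\ge m$.

It remains to bound the moduli. Concavity gives $\delta_{t+1}\min\{1,\delta/\delta_t\}\le\omega_t(\delta)$. Consider two copies of either process whose first $t$ coordinates are within $\delta$ in $L^p$.

For $t=1$, the kernel of $\nu$ is constant. The two kernels of $\mu$ are at $\W_p$-distance at most $2\delta_2$, and the copies of $X_1$ differ with probability at most $\min\{1,(\delta/\delta_1)^p\}$. So $\omega_\mu^{1,p}\le2\omega_1$.

For $t\ge2$, the next state is a function of the current one. The copies have different values of $B$ with probability at most $(\delta\wedge1)^p$, and then their next states differ by at most $4$. They both have $B=1$ but different values of $\xi$ with probability at most $\min\{m,(\delta/u_t)^p\}$, and then their next states differ by $2u_{t+1}$. Both moduli are therefore at most
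\[
4(\delta\wedge1)+2\delta_{t+1}\min\{1,\delta/\delta_t\}\le6\omega_t(\delta).
\]

Finally, multiply the $t$th coordinate by $\beta^t$. The moduli become at most $6\beta^{t+1}\omega_t(\delta/\beta^t)\le6\beta\,\omega_t(\delta)$. For a small absolute constant $\beta$, both laws are then supported in the unit ball and have the required moduli.
\end{proof}

\appendix
\section{The critical logarithm}\label{app:log}

\begin{proof}[Proof of Theorem \ref{thm:lower}(c)]
Here $p=1$ and $\gamma=1/(1+\alpha)$, so $\alpha<1$ and $\theta=\alpha/(1+\alpha)$. For small $\ep$, let $N$ be the largest integer with $2\cdot8^N\ep^\theta\le1$. Then $N\asymp\ell(\ep)$. Put
\[
r_i=4^{-i}\ep^{1/(1+\alpha)},\qquad s_i=4^{-i(1+\alpha)},\qquad r=2\pi r_0,
\]
and note that $\ep s_i/r_i=r_i^\alpha$.

Identify $v\in\{-1,1\}^N$ with the point $\frac12+\sum_{i=1}^Ns_iv_i\in[0,1]$. If two sign sequences first differ at position $i$, the distance between their points lies in $[s_i,3s_i]$. Let $\rho$ be uniform on these points, and set
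\[
P(x,v)=\prod_{i=1}^N\big(1+v_i\sin(x/r_i)\big),\qquad k=1+\ep\,\partial_xP .
\]
We check the hypotheses of Lemma \ref{lem:realize}. We have $|\ep\,\partial_xP|\le2\cdot8^N\ep^\theta\le1$ and $\int P(x,\cdot)\,d\rho=1$. So each $K_x=k(x,\cdot)\rho$ is a probability measure. Also $\Delta=\ep(P-1)$, which vanishes at $x=r$ and satisfies $\int|\Delta(x,\cdot)|\,d\rho\le2\ep$.

For the H\"older condition, let $f$ be $1$-Lipschitz. Write $f=\int f\,d\rho+\sum_if_i(v_1,\dots,v_i)$ as a sum of martingale differences under $\rho$. Then $|f_i|\le3s_i$. In $F_i(x)=\int f_i\,P(x,\cdot)\,d\rho$, the factors of $P$ with index greater than $i$ integrate to one. The remaining factors are independent and nonnegative with mean one, and the $n$th derivative of the $l$th factor is bounded by $r_l^{-n}$. Hence
\[
|F_i^{(n)}|\le3s_i\Big(\sum_{l\le i}r_l^{-1}\Big)^n\lesssim s_ir_i^{-n},\qquad n=1,2.
\]
Since $0<\alpha<1$, it follows that
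\[
\int f\,d(K_x-K_{x'})=\ep\sum_i\big(F_i'(x)-F_i'(x')\big)
\lesssim\sum_ir_i^\alpha\min\{1,|x-x'|/r_i\}\lesssim|x-x'|^\alpha .
\]
By Kantorovich--Rubinstein duality, $\W_1(K_x,K_{x'})\lesssim|x-x'|^\alpha$.

For the lower bound, test against $f^x(v)=\sum_i4^{-i}\cos(x/r_i)\,v_i$. Since $s_i^\gamma=4^{-i}$, this function is $\gamma$-H\"older with constant $3$ on the support of $\rho$. Using $\int v_iP(x,\cdot)\,d\rho=\sin(x/r_i)$, we get
\[
3\,\OT_\gamma(K_x,\rho)\ge\int f^x\,d(K_x-\rho)=\ep^\theta\sum_{i=1}^N\cos^2(x/r_i).
\]
The right side has mean $N\ep^\theta/2$ over $[0,r]$. Lemma \ref{lem:realize} now gives $\mu,\nu\in\K$ with $\W_1(\mu,\nu)\le4\ep$ and $\AW_1(\mu,\nu)\gtrsim\ep^\theta\ell(\ep)$. Replacing $\ep$ by $\ep/4$ finishes the proof.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AHP} B. Acciaio, S. Hou and G. Pammer. Estimating causal distances with non-causal ones. arXiv:2506.22421, 2025.
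\bibitem{As} P. Assouad. Plongements lipschitziens dans $\R^n$. \emph{Bull. Soc. Math. France} 111 (1983), 429--448.
\bibitem{BBBE} J. Backhoff-Veraguas, D. Bartl, M. Beiglb\"ock and M. Eder. Adapted Wasserstein distances and stability in mathematical finance. \emph{Finance Stoch.} 24 (2020), 601--632.
\bibitem{BBBW} J. Backhoff, D. Bartl, M. Beiglb\"ock and J. Wiesel. Estimating processes in adapted Wasserstein distance. \emph{Ann. Appl. Probab.} 32 (2022), 529--550.
\bibitem{BBLZ} J. Backhoff, M. Beiglb\"ock, Y. Lin and A. Zalashko. Causal transport in discrete time and applications. \emph{SIAM J. Optim.} 27 (2017), 2528--2562.
\bibitem{BLPW} J. Blanchet, M. Larsson, J. Park and J. Wiesel. Bounding adapted Wasserstein metrics. arXiv:2407.21492. Statement numbers refer to the revised version.
\bibitem{EP} S. Eckstein and G. Pammer. Computational methods for adapted optimal transport. \emph{Ann. Appl. Probab.} 34 (2024), 675--713.
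\bibitem{Eder} M. Eder. Compactness in adapted weak topologies. arXiv:1905.00856, 2019.
\bibitem{FG} N. Fournier and A. Guillin. On the rate of convergence in Wasserstein distance of the empirical measure. \emph{Probab. Theory Related Fields} 162 (2015), 707--738.
\bibitem{Hav} H. Haverkort. Harmonious Hilbert curves and other extradimensional space-filling curves. arXiv:1211.0175, 2012.
\bibitem{Vil} C. Villani. \emph{Optimal Transport: Old and New}. Springer, 2009.
\bibitem{Wh} H. Whitney. A function not constant on a connected set of critical points. \emph{Duke Math. J.} 1 (1935), 514--517.
\end{thebibliography}

\end{document}
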